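\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\DD}{\mathcal D}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\kil}{\mathrm{B}}
\newcommand{\Ber}{S^3_{\mathrm{Ber}}}
\newcommand{\CR}{S^3_{\mathrm{CR}}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cas}{Cas}
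\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title[Isospectral manifolds of different dimensions]{Isospectral sub-Riemannian manifolds of different dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spectrum of the sub-Laplacian of a closed sub-Riemannian manifold determines neither its dimension nor whether it is Riemannian.
Our smallest example is a sub-Riemannian $5$-manifold isospectral to a Riemannian $6$-manifold.
For every large $Q$, a single Riemannian $Q$-manifold is isospectral to step-two sub-Riemannian manifolds of all dimensions from $\frac12(Q+\sqrt Q)+8Q^{1/4}$ to $Q-1$.
This range is optimal in step two, up to the term $8Q^{1/4}$.

The proofs rest on a closed expression for the heat trace of the frame bundle of an even-dimensional round sphere.
We obtain it by writing the sub-Laplacian as a difference of Casimir operators and summing over a branching law.
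\end{abstract}

\maketitle

\section{Introduction}

A \emph{sub-Riemannian manifold} is a manifold $M$ together with a bracket-generating subbundle $\DD\subset TM$ and a smooth inner product on $\DD$.
Put $\DD^0=0$, $\DD^1=\DD$ and $\DD^{i+1}=\DD^i+[\DD,\DD^i]$.
In this article $M$ is always closed, connected and \emph{equiregular}, which means that each $\DD^i$ has constant rank.
The \emph{step} of $M$ is the least $i$ with $\DD^i=TM$, so Riemannian manifolds are those of step one.

Such a manifold carries a canonical measure, the Popp measure (see \cite{Montgomery,BarilariRizzi}).
The \emph{sub-Laplacian} $\Delta_M$ is the operator associated with the quadratic form $\int_M\big|df|_{\DD}\big|^2$ for this measure (see \cite{ABGR}).
It is the Laplace-Beltrami operator when $\DD=TM$, and it always has discrete spectrum by H\"ormander's subelliptic estimate~\cite{Hormander}.
Two manifolds are \emph{isospectral} if their sub-Laplacians have the same eigenvalues with the same multiplicities.

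Many properties of Riemannian manifolds are known to escape the spectrum (see \cite{Gordon}), but the dimension is not one of them, by Weyl's law.
The sub-Riemannian version of this law involves the integer
\begin{equation*}
Q=Q(M)=\sum_{i\geq1} i\,\big(\rank\DD^i-\rank\DD^{i-1}\big),
\end{equation*}
which is the Hausdorff dimension of $M$ by Mitchell~\cite{Mitchell}.

\begin{theorem}[M\'etivier, 1976]\label{thm0:Metivier}
The number of eigenvalues of $\Delta_M$ not exceeding $\lambda$ is asymptotic to $c\lambda^{Q/2}$ as $\lambda\to\infty$, for some $c>0$.
\end{theorem}

This result, from \cite{Metivier}, makes $Q$ a spectral invariant.
However, $Q\geq\dim M$, with equality only for Riemannian manifolds.
The following question is therefore left unanswered by Weyl's law.

\begin{question}\label{question}
Does the spectrum of $\Delta_M$ determine the dimension of $M$?
In particular, does it determine whether $M$ is Riemannian?
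\end{question}

The closest result we know is due to Bauer, Furutani, Iwasaki and Laaroussi~\cite{BFIL}.
They constructed isospectral sub-Riemannian nilmanifolds of equal dimension that are not homeomorphic.
For different dimensions, they obtained the following asymptotic statement.

\begin{theorem}[Bauer, Furutani, Iwasaki and Laaroussi, 2021]
There are two sub-Riemannian nilmanifolds of different dimensions whose heat traces differ by a term vanishing to infinite order as time tends to zero.
\end{theorem}

Thus the heat invariants do not detect the dimension.
This does not settle Question~\ref{question}, because the heat invariants carry much less information than the spectrum.
For instance, all flat tori of a given dimension and volume have the same ones.
To the best of our knowledge, no isospectral pair of different dimensions was known.

We answer both parts of Question~\ref{question} in the negative.
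Our examples are products of the following homogeneous spaces:
\begin{itemize}
\item The unit round sphere $S^2$ and the flat torus $T^k=\R^k/2\pi\Z^k$.
\item The oriented orthonormal frame bundle $F_m=\SO(2m+1)$ of the unit sphere $S^{2m}$, where $\DD$ is the horizontal distribution of the Levi-Civita connection with the lifted metric.
\item The unit sphere $\CR$ with its standard contact distribution.
\item The Berger sphere $\Ber$, whose Laplacian is $-2X_1^2-2X_2^2-4X_3^2$ for left-invariant vector fields on $\SU(2)$ satisfying $[X_1,X_2]=X_3$ and its cyclic permutations.
\end{itemize}

\begin{theorem}\label{thm0:smallest}
The five-dimensional sub-Riemannian manifold $F_1\times S^2$ is isospectral to the six-dimensional Riemannian manifold $T^3\times\Ber$.
Consequently, for every $Q\geq6$, some Riemannian manifold of dimension $Q$ is isospectral to a sub-Riemannian manifold of dimension $Q-1$.
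\end{theorem}

The fundamental group plays no essential role.

\begin{theorem}\label{thm0:simplyconnected}
For every $k\geq1$, there are $k+1$ mutually isospectral simply connected homogeneous sub-Riemannian manifolds of dimensions $11k,11k+1,\dots,12k$.
The last one is Riemannian.
\end{theorem}

It is natural to ask how far apart the dimensions can be.
Counting brackets shows that every manifold of step at most two satisfies
\begin{equation}\label{eq0:trivialbound}
\tfrac12\big(Q+\sqrt Q\big)\leq \dim M\leq Q
\end{equation}
(see Subsection~\ref{subsec:general}).
Our main result shows that a single spectrum can occur in nearly all of these dimensions.

\begin{theorem}\label{thm0:range}
For every $Q\geq1$, there is a homogeneous Riemannian manifold $N$ of dimension $Q$ with the following property.
For each integer $n$ such that
\begin{equation*}
\tfrac12\big(Q+\sqrt Q\big)+8Q^{1/4}\leq n<Q,
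\end{equation*}
$N$ is isospectral to a homogeneous sub-Riemannian manifold of step two and dimension $n$.
\end{theorem}

Theorems~\ref{thm0:smallest} and \ref{thm0:range} depend on a formula for the whole spectrum of $F_m$.
For $0<q<1$, we write $Z_M(q)=\tr q^{\Delta_M}$ for the heat trace, and
\begin{equation*}
\varphi(q)=\sum_{k\in\Z}q^{k^2},\qquad \psi(q)=\sum_{k\geq0}q^{k(k+1)/2}.
\end{equation*}

\begin{theorem}\label{thm0:product}
For every $m\geq1$, one has $Z_{F_m}(q)=\varphi(q)^{2m}\,\psi(q)^{2m(2m-1)}$.
\end{theorem}

Our method comes from the work of Lauret and Rodr\'iguez~\cite{LauretRodriguez} on the spectral uniqueness of symmetric spaces.
They write the Laplacian of a homogeneous metric as a linear combination of the Casimir operators of a chain of subgroups, and read off the eigenvalues from branching laws.
For one intermediate subgroup, this description is due to Bettiol, Lauret and Piccione~\cite{BLP}, and it is related to the canonical variation of \cite{BBB}.
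We use the pair $\SO(2m)\subset\SO(2m+1)$, as in \cite[\S3]{LauretRodriguez}, with two changes.
We let one of the parameters of the metric vanish, and we sum over all the eigenvalues instead of locating the first one.

We now comment on earlier calculations.
The spectra of $\CR$, $F_1$ and $\Ber$ are known (see \cite{Folland,ABGR,Tanno}).
As an identity between $q$-series, Theorem~\ref{thm0:product} is of the kind that Kac and Wakimoto~\cite{KacWakimoto} derived from denominator formulas for affine Lie superalgebras (see also \cite{Milne,Zagier,Reif}).
It may well be a specialization of one of those formulas, and we claim novelty only for its spectral meaning and consequences.
Our direct proof borrows from Rosengren~\cite{Rosengren} the idea of evaluating such sums through an elliptic kernel of Cauchy type.

\begin{remark}
We do not know whether isospectral manifolds of different dimensions exist with $Q=4$ or $Q=5$.
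For $Q\leq3$ they do not, since every such manifold is Riemannian.
All our examples have step at most two.
\end{remark}

The article has four more sections.
Section~\ref{sec:spectra} describes the spectrum in terms of Casimir operators and lists the theta function identities that we need.
Sections~\ref{sec:frame} and \ref{sec:sphere} compute the heat traces of $F_m$ and of the two structures on the $3$-sphere, respectively.
The isospectral families are assembled in Section~\ref{sec:isospectral}.

\section{Spectra of homogeneous sub-Riemannian manifolds}\label{sec:spectra}

This section fixes notation and collects the tools used in the rest of the article.

\subsection{General facts}\label{subsec:general}
The Popp measure is invariant under isometries.
On a homogeneous sub-Riemannian manifold it is therefore a constant multiple of any other invariant measure, and all such measures define the same operator $\Delta_M$.

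If $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$ are the eigenvalues of $\Delta_M$, then $Z_M(q)=\sum_k q^{\lambda_k}$.
Hence $Z_M(q)\to1$ as $q\to0$, and two manifolds are isospectral if and only if their heat traces agree.

\begin{notation}
For $c>0$, let $M[c]$ denote $M$ with its inner product divided by $c$.
Products carry the direct sum of the distributions and of the inner products.
\end{notation}

For homogeneous $M$ and $M'$, we have
\begin{equation}\label{eq:rules}
Z_{M[c]}(q)=Z_M(q^c),\qquad Z_{M\times M'}(q)=Z_M(q)\,Z_{M'}(q).
\end{equation}
We also recall that
\begin{equation}\label{eq:torus-sphere}
Z_{T^k}(q)=\varphi(q)^k,\qquad Z_{S^2}(q)=\sum_{h\geq0}(2h+1)\,q^{h(h+1)}.
\end{equation}

Suppose that $M$ has step at most two, and put $n=\dim M$ and $k=\rank\DD$.
The bracket maps $\Lambda^2\DD$ onto $TM/\DD$, so $Q=k+2(n-k)\leq k+k(k-1)=k^2$.
Since $n=\frac12(Q+k)$, this proves \eqref{eq0:trivialbound}.

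\subsection{Casimir operators}
Let $G$ be a compact connected Lie group, $K$ a closed connected subgroup, and $\kil$ an $\Ad(G)$-invariant inner product on $\fg$.
Write $\fg=\fk\oplus\fm$ orthogonally, and choose orthonormal bases $\{X_i\}$ of $\fm$ and $\{Y_j\}$ of $\fk$.
The Casimir elements are $\Cas_\fk=\sum_jY_j^2$ and $\Cas_\fg=\sum_iX_i^2+\Cas_\fk$.

For irreducible representations $\pi$ of $G$ and $\tau$ of $K$, let $d_\pi$ and $d_\tau$ be their dimensions.
Let $\lambda^\pi$ and $\lambda^\tau$ be the scalars by which $-\Cas_\fg$ and $-\Cas_\fk$ act on them, and put $[\tau:\pi|_K]=\dim\Hom_K(V_\tau,V_\pi)$.
If $\pi$ has highest weight $\Lambda$, and $\rho_G$ is half the sum of the positive roots, then
\begin{equation}\label{eq:Casimir}
\lambda^\pi=|\Lambda+\rho_G|^2-|\rho_G|^2.
\end{equation}
The same formula holds for $K$.

For $s>0$ and $t\geq0$, consider the left-invariant operator
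\begin{equation*}
\Delta_{s,t}=-s^2\sum_iX_i^2-t^2\sum_jY_j^2
\end{equation*}
on $G$.
If $t>0$, it is the Laplacian of the left-invariant metric $s^{-2}\kil|_\fm\oplus t^{-2}\kil|_\fk$.
If $t=0$ and $\fm$ generates $\fg$, it is the sub-Laplacian of the left-invariant structure defined by $s^{-2}\kil|_\fm$.
For $t>0$, the next result is a case of \cite[\S2.4]{LauretRodriguez}.

\begin{proposition}\label{prop:spec}
For $s>0$ and $t\geq0$, the spectrum of $\Delta_{s,t}$ consists of the numbers
\begin{equation*}
s^2\lambda^\pi+(t^2-s^2)\lambda^\tau ,
\end{equation*}
where each pair $(\pi,\tau)$ contributes with multiplicity $d_\pi d_\tau[\tau:\pi|_K]$.
\end{proposition}

\begin{proof}
We have $\Delta_{s,t}=-s^2\Cas_\fg-(t^2-s^2)\Cas_\fk$.
By the Peter-Weyl Theorem, $L^2(G)$ is the Hilbert sum of the spaces $V_\pi^*\otimes V_\pi$, and left-invariant operators act on the second factor.
The operator $\Delta_{s,t}$ acts by the stated scalar on the $\tau$-isotypic component of $V_\pi$, whose dimension is $d_\tau[\tau:\pi|_K]$.
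This gives an orthonormal basis of $L^2(G)$ made of smooth eigenfunctions.
In particular, $\Delta_{s,t}$ is essentially self-adjoint on $C^\infty(G)$.
\end{proof}

\subsection{Theta functions}
Fix $0<q<1$ and write $(z;q)=\prod_{k\geq0}(1-zq^k)$.
The following identities are classical (see \cite[Ch.~1 and 3]{Berndt} and \cite[Ch.~21]{WW}).
Jacobi's triple product reads
\begin{equation}\label{eq:triple}
J(z):=\sum_{k\in\Z}(-1)^kq^{k(k-1)/2}z^k=(z;q)\,(q/z;q)\,(q;q).
\end{equation}
One has
\begin{equation}\label{eq:psi}
\psi(q)=\frac{(q^2;q^2)}{(q;q^2)},\qquad \psi(q)^2=\varphi(q)\,\psi(q^2).
\end{equation}
If $\sigma(N)$ denotes the sum of the positive divisors of $N$, Legendre's formula is
\begin{equation}\label{eq:Legendre}
\psi(q)^4=\sum_{k\geq0}\sigma(2k+1)\,q^k.
\end{equation}

We use the theta functions
\begin{align*}
\theta_1(x)&=2\sum_{k\geq0}(-1)^kq^{(k+1/2)^2}\sin\big((k+\tfrac12)x\big),\\
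\theta_3(x)&=\sum_{k\in\Z}q^{k^2}e^{\mi kx},\\
\theta_4(x)&=\sum_{k\in\Z}(-1)^kq^{k^2}e^{\mi kx}=(q^2;q^2)\,(qe^{\mi x};q^2)\,(qe^{-\mi x};q^2),
\end{align*}
whose argument is twice the one in \cite{WW}.
They satisfy $\theta_3(0)=\varphi(q)$ and $\theta_1'(0)=q^{1/4}(q^2;q^2)^3$.
Hence
\begin{equation}\label{eq:theta1/theta4}
\frac{\theta_1'(0)}{\theta_4(0)}=q^{1/4}\psi(q)^2.
\end{equation}
They also satisfy the addition formula
\begin{equation}\label{eq:addition}
\theta_4(0)^2\,\theta_4(x+y)\,\theta_4(x-y)=\theta_4(x)^2\theta_4(y)^2-\theta_1(x)^2\theta_1(y)^2.
\end{equation}

Finally, Kronecker's identity (see \cite[\S1]{Hickerson}) states that, for $q<|\xi|<1$ and $q<|\eta|<1$,
\begin{equation}\label{eq:Kronecker}
\Big(\sum_{u,v\geq0}-\sum_{u,v<0}\Big)\,q^{uv}\xi^u\eta^v=\frac{(q;q)^3\,J(\xi\eta)}{J(\xi)\,J(\eta)},
\end{equation}
where $u$ and $v$ are integers.

\section{The frame bundle of an even-dimensional sphere}\label{sec:frame}

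In this section we prove Theorem~\ref{thm0:product}.
The branching law turns the heat trace into an $m\times m$ determinant, which we evaluate through the generating function of its entries.

\subsection{Homogeneous structure}
For $m\geq1$, let
\begin{equation*}
G=\SO(2m+1),\qquad K=\SO(2m),\qquad \kil(X,Y)=-\tfrac12\tr(XY).
\end{equation*}
Then $G/K$ is the unit sphere $S^{2m}$, and $G$ is its oriented orthonormal frame bundle.
The horizontal distribution is the left-invariant distribution defined by $\fm$.
Thus the sub-Laplacian of $F_m$ is $\Delta_{1,0}$.

Since $[\fm,\fm]=\fk$, the manifold $F_m$ has step two, and
\begin{equation}\label{eq1:dimensions}
\dim F_m=m(2m+1),\qquad \rank\DD=2m,\qquad Q(F_m)=4m^2.
\end{equation}
In particular, $F_m$ attains the lower bound in \eqref{eq0:trivialbound}.

\subsection{Root systems}
The groups $G$ and $K$ share a maximal torus.
In the usual coordinates, which are orthonormal for $\kil$, we have
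\begin{equation*}
\rho_G=(m-\tfrac12,\dots,\tfrac32,\tfrac12),\qquad \rho_K=(m-1,\dots,1,0).
\end{equation*}
It follows that
\begin{equation*}
\kappa:=|\rho_G|^2-|\rho_K|^2=\tfrac14\,m(2m-1).
\end{equation*}

We label an irreducible representation $\pi$ of $G$ by its highest weight plus $\rho_G$.
This is a vector $\ell\in(\Z+\frac12)^m$ with $\ell_1>\dots>\ell_m>0$.
Likewise, we label an irreducible representation $\tau$ of $K$ by its highest weight plus $\rho_K$, which is a vector $a\in\Z^m$ with $a_1>\dots>a_{m-1}>|a_m|$.
By \eqref{eq:Casimir},
\begin{equation}\label{eq1:eigenvalue}
\lambda^\pi-\lambda^\tau=|\ell|^2-|a|^2-\kappa.
\end{equation}

Put $V(z)=\prod_{i<j}(z_i^2-z_j^2)$.
Weyl's dimension formula gives
\begin{equation}\label{eq1:Weyl}
d_\pi=c_m\,\ell_1\cdots\ell_m\,V(\ell),\qquad d_\tau=c_m'\,V(a),
\end{equation}
with positive constants depending only on $m$.
By the classical branching law (see \cite[Thm.~8.1.3]{GoodmanWallach}), $[\tau:\pi|_K]=1$ if
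\begin{equation}\label{eq1:interlacing}
\ell_1>a_1>\ell_2>a_2>\dots>\ell_m>|a_m|,
\end{equation}
and $[\tau:\pi|_K]=0$ otherwise.

\subsection{Spectrum}
Let $\mathcal C$ be the set of pairs $(l,b)\in(\Z+\frac12)\times\Z$ with $l>|b|$.
For $i,j\geq0$, define
\begin{equation*}
\mu_{ij}=\sum_{(l,b)\in\mathcal C}l^{2i+1}\,b^{2j}\,q^{l^2-b^2},
\end{equation*}
where $0^0=1$.
The series converges because $l^2-b^2\geq l-\frac14$ on $\mathcal C$.

\begin{lemma}\label{lem1:determinant}
There is a constant $C_m$, independent of $q$, such that
\begin{equation*}
Z_{F_m}(q)=C_m\,q^{-\kappa}\det(\mu_{ij})_{0\leq i,j<m}.
\end{equation*}
\end{lemma}

\begin{proof}
Set $\epsilon(0)=1$ and $\epsilon(b)=2$ for $b>0$.
We apply Proposition~\ref{prop:spec} with \eqref{eq1:eigenvalue}--\eqref{eq1:interlacing}, and group the terms with opposite values of $a_m$.
Since $a_1,\dots,a_{m-1}$ are positive, we obtain
\begin{equation}\label{eq1:sum}
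Z_{F_m}(q)=\frac{c_mc_m'}{2^{m-1}}\,q^{-\kappa}\sum_{\ell,a}V(\ell)V(a)\prod_{r=1}^m\ell_r\,\epsilon(a_r)\,q^{\ell_r^2-a_r^2},
\end{equation}
where the sum runs over $\ell_1>a_1>\dots>\ell_m>a_m\geq0$.

Consider the matrices
\begin{equation*}
A_{il}=l^{2i+1}q^{l^2},\qquad
W_{lb}=\begin{cases}1&\text{if }l>b,\\0&\text{if }l<b,\end{cases}\qquad
A'_{bj}=\epsilon(b)\,b^{2j}q^{-b^2}.
\end{equation*}
Here $0\leq i,j<m$, while $l\in\Z+\frac12$ and $b\in\Z$ both range over $[0,L]$.
The entries of $AWA'$ converge to the $\mu_{ij}$ as $L\to\infty$.

Applying the Cauchy-Binet formula twice expresses $\det(AWA')$ as a sum over $\ell_1>\dots>\ell_m$ and $a_1>\dots>a_m\geq0$ of products of three minors.
The minors of $A$ and $A'$ are multiples of Vandermonde determinants, and their product is the summand in \eqref{eq1:sum}.

Each row of the remaining minor $\det(W_{\ell_ra_{r'}})_{r,r'}$ is a string of zeros followed by a string of ones, and the number of ones does not increase with $r$.
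The minor is therefore zero unless these numbers are $m,m-1,\dots,1$.
This happens exactly when $\ell_1>a_1>\dots>\ell_m>a_m$, and then the minor equals $1$.
All terms are positive, so we may let $L\to\infty$.
\end{proof}

\subsection{The generating function}
For real $x,y$, let
\begin{equation*}
\Phi(x,y)=\sum_{(l,b)\in\mathcal C}\sin(lx)\cos(by)\,q^{l^2-b^2}.
\end{equation*}
The series also converges for complex $x,y$ near the origin, where
\begin{equation}\label{eq1:Taylor}
\frac{\Phi(x,y)}{x}=\sum_{i,j\geq0}\frac{(-1)^{i+j}\mu_{ij}}{(2i+1)!\,(2j)!}\,x^{2i}y^{2j}.
\end{equation}
The next lemma is the even part of Kronecker's identity (compare \cite[\S1]{Hickerson}).

\begin{lemma}\label{lem1:kernel}
Let $P(x)=(q^2;q^2)^2\,(qe^{\mi x};q)\,(qe^{-\mi x};q)$. Then
\begin{equation*}
\Phi(x,y)=q^{1/4}\sin(x/2)\,P(x)\,\frac{\theta_3(x)\,\theta_3(y)}{\theta_4(x+y)\,\theta_4(x-y)}.
\end{equation*}
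\end{lemma}

\begin{proof}
Take $\xi=q^{1/2}e^{\mi(x+y)/2}$ and $\eta=q^{1/2}e^{\mi(x-y)/2}$ in \eqref{eq:Kronecker}.
Let $S$ be the part of the left-hand side with $u\equiv v\pmod2$.
We compute $S$ in two ways.

First, put $l=\frac12(u+v+1)$ and $b=\frac12(u-v)$.
The parity condition says that $l\in\Z+\frac12$ and $b\in\Z$.
The ranges $u,v\geq0$ and $u,v<0$ become $l>|b|$ and $l<-|b|$, respectively.
Moreover,
\begin{equation*}
q^{uv}\xi^u\eta^v=q^{-1/4}e^{-\mi x/2}\,q^{l^2-b^2}e^{\mi lx}e^{\mi by}.
\end{equation*}
Consequently,
\begin{equation}\label{eq1:S}
S=2\mi\,q^{-1/4}e^{-\mi x/2}\,\Phi(x,y).
\end{equation}

Second, $S$ is the average of the values of \eqref{eq:Kronecker} at $(\xi,\eta)$ and $(-\xi,-\eta)$, so
\begin{equation}\label{eq1:S2}
S=(q;q)^3\,J(\xi\eta)\,\frac{\frac12\big(J(\xi)J(\eta)+J(-\xi)J(-\eta)\big)}{J(\xi)J(-\xi)\,J(\eta)J(-\eta)}.
\end{equation}
The series in \eqref{eq:triple} shows that the numerator of the fraction equals
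\begin{equation*}
\sum_{h\equiv k\ (\mathrm{mod}\ 2)}q^{(h^2+k^2)/2}e^{\mi(h+k)x/2}e^{\mi(h-k)y/2}=\theta_3(x)\,\theta_3(y).
\end{equation*}
The product in \eqref{eq:triple} gives
\begin{align*}
J(\xi)J(-\xi)&=\frac{(q;q)^2}{(q^2;q^2)}\,\theta_4(x+y),\\
J(\eta)J(-\eta)&=\frac{(q;q)^2}{(q^2;q^2)}\,\theta_4(x-y),\\
J(\xi\eta)&=2\mi\,e^{-\mi x/2}\sin(x/2)\,(q;q)\,(qe^{\mi x};q)\,(qe^{-\mi x};q).
\end{align*}
The lemma follows on substituting these into \eqref{eq1:S2} and comparing with \eqref{eq1:S}.
\end{proof}

\subsection{The product formula}
We need one elementary fact about power series.

\begin{lemma}\label{lem1:triangular}
Let $f,g,R$ be formal power series in one variable with $R(0)=0$, and write
\begin{equation*}
\frac{f(X)\,g(Y)}{1-R(X)R(Y)}=\sum_{i,j\geq0}h_{ij}X^iY^j.
\end{equation*}
Then $\det(h_{ij})_{0\leq i,j<m}=h_{00}^m\,R'(0)^{m(m-1)}$.
\end{lemma}

\begin{proof}
Let $U_{ik}$ and $U'_{ik}$ be the coefficients of $X^i$ in $fR^k$ and $gR^k$, respectively.
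Expanding the geometric series gives $h_{ij}=\sum_kU_{ik}U'_{jk}$.
Both $U$ and $U'$ are lower triangular, with diagonal entries $f(0)R'(0)^k$ and $g(0)R'(0)^k$.
The claim follows, since $h_{00}=f(0)g(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0:product}]
Define power series $f,g,R$ by
\begin{gather*}
f(x^2)=q^{1/4}\,\frac{\sin(x/2)}{x}\,P(x)\,\frac{\theta_4(0)^2\,\theta_3(x)}{\theta_4(x)^2},\\
g(x^2)=\frac{\theta_3(x)}{\theta_4(x)^2},\qquad
R(x^2)=\frac{\theta_1(x)^2}{\theta_4(x)^2}.
\end{gather*}
This is possible because the right-hand sides are even and analytic near $0$.
Lemma~\ref{lem1:kernel} and \eqref{eq:addition} yield
\begin{equation*}
\frac{\Phi(x,y)}{x}=\frac{f(x^2)\,g(y^2)}{1-R(x^2)R(y^2)}.
\end{equation*}

We have $R(0)=0$, and $R'(0)=q^{1/2}\psi(q)^4$ by \eqref{eq:theta1/theta4}.
Using $(q;q)=(q;q^2)(q^2;q^2)$ and \eqref{eq:psi}, we also get
\begin{equation*}
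f(0)g(0)=\frac{q^{1/4}}{2}\,\frac{(q^2;q^2)^2(q;q)^2\,\varphi(q)^2}{(q^2;q^2)^2(q;q^2)^4}
=\frac{q^{1/4}}{2}\,\varphi(q)^2\psi(q)^2.
\end{equation*}
By \eqref{eq1:Taylor} and Lemma~\ref{lem1:triangular}, $\det(\mu_{ij})_{0\leq i,j<m}$ is a constant multiple of
\begin{equation*}
\big(q^{1/4}\varphi(q)^2\psi(q)^2\big)^m\big(q^{1/2}\psi(q)^4\big)^{m(m-1)}
=q^{\kappa}\,\varphi(q)^{2m}\psi(q)^{2m(2m-1)}.
\end{equation*}
Lemma~\ref{lem1:determinant} now gives the theorem up to a factor independent of $q$.
This factor is $1$, since both sides tend to $1$ as $q\to0$.
\end{proof}

By \eqref{eq:psi}, we can rewrite Theorem~\ref{thm0:product} as
\begin{equation}\label{eq1:product}
Z_{F_m}(q)=\varphi(q)^{m(2m+1)}\,\psi(q^2)^{m(2m-1)}.
\end{equation}
The two exponents are the dimension of $F_m$ and the corank of its distribution.

\begin{example}
For $m=2$, the theorem gives $Z_{F_2}(q)=1+20q+186q^2+\cdots$.
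The eigenvalue $1$ comes from $\R^4\subset\R^5$, with multiplicity $5\cdot4$.
The eigenvalue $2$ comes from $\Lambda^2\R^4\subset\Lambda^2\R^5$ and from the traceless symmetric squares, with multiplicity $10\cdot6+14\cdot9$.
\end{example}

\section{The three-sphere}\label{sec:sphere}

The factor $\psi(q^2)$ in \eqref{eq1:product} is not the heat trace of a circle.
In this section we show that it is nevertheless a quotient of two Riemannian heat traces.

\subsection{Spectrum}
Let $G=\SU(2)$, let $K$ be its diagonal torus, and take $\kil(X,Y)=-2\tr(XY)$.
The Laplacian of $\Ber$ is $\Delta_{\sqrt2,2}$, and the sub-Laplacian of $\CR$ is $\Delta_{2,0}$.
Note that $\CR$ has step two and $Q(\CR)=4$.

\begin{lemma}\label{lem2:traces}
One has
\begin{equation*}
Z_{\Ber}(q)=Z_{S^2}(q)\,\psi(q^2),\qquad Z_{\CR}(q)=\psi(q^2)^4.
\end{equation*}
\end{lemma}

\begin{proof}
The representation $\pi$ of spin $p\in\frac12\Z_{\geq0}$ has $d_\pi=2p+1$ and $\lambda^\pi=p(p+1)$.
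Its restriction to $K$ is the sum of characters $\tau$ indexed by $\nu=-p,-p+1,\dots,p$, with $\lambda^\tau=\nu^2$.
The substitution $h=p+\nu$, $k=p-\nu$ identifies the pairs $(p,\nu)$ with the pairs of non-negative integers $(h,k)$.
By Proposition~\ref{prop:spec}, each pair contributes one eigenvalue with multiplicity $h+k+1$.

For $\Ber$, this eigenvalue is $2p(p+1)+2\nu^2=h(h+1)+k(k+1)$, which is symmetric in $h$ and $k$.
We may therefore replace the weight $h+k+1$ by $2h+1$ in the heat trace:
\begin{equation*}
Z_{\Ber}(q)=\sum_{h,k\geq0}(2h+1)\,q^{h(h+1)}q^{k(k+1)}=Z_{S^2}(q)\,\psi(q^2).
\end{equation*}

For $\CR$, the eigenvalue is $4p(p+1)-4\nu^2=(2h+1)(2k+1)-1$.
The same replacement gives $Z_{\CR}(q)=\sum_{N\text{ odd}}\sigma(N)q^{N-1}$, which equals $\psi(q^2)^4$ by \eqref{eq:Legendre}.
\end{proof}

\subsection{Riemannian realizations}
A single $2$-sphere absorbs one factor $\psi(q^2)$.
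With spheres of different radii, $r$ of them absorb up to $2^r-1$ factors.

\begin{proposition}\label{prop2:realization}
Let $r\geq0$ and $0\leq b<2^r$ be integers.
There is a homogeneous Riemannian manifold $N_{b,r}$ of dimension $b+2r$ such that
\begin{equation*}
Z_{N_{b,r}}(q)=\psi(q^2)^b\,\prod_{i=0}^{r-1}Z_{S^2}\big(q^{2^i}\big).
\end{equation*}
\end{proposition}

\begin{proof}
We use induction on $r$, taking $N_{0,0}$ to be a point.
For $r\geq1$, write $b=2b'+\delta$ with $\delta\in\{0,1\}$, so that $b'<2^{r-1}$.
Put $E_0=S^2$ and $E_1=\Ber$, and define
\begin{equation*}
N_{b,r}=E_\delta\times\big(T^{b'}\times N_{b',r-1}\big)[2].
\end{equation*}
Its dimension is $2+\delta+2b'+2(r-1)=b+2r$.
By \eqref{eq:rules}, \eqref{eq:torus-sphere} and Lemma~\ref{lem2:traces}, its heat trace is
\begin{equation*}
Z_{S^2}(q)\,\psi(q^2)^\delta\,\big(\varphi(q^2)\psi(q^4)\big)^{b'}\,\prod_{i=1}^{r-1}Z_{S^2}\big(q^{2^i}\big).
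\end{equation*}
This is the required function, because $\varphi(q^2)\psi(q^4)=\psi(q^2)^2$ by \eqref{eq:psi}.
\end{proof}

\section{Isospectral manifolds}\label{sec:isospectral}

We now combine the formulas of the two previous sections.

\subsection{First examples}

\begin{proof}[Proof of Theorem~\ref{thm0:smallest}]
By \eqref{eq1:product} with $m=1$ and Lemma~\ref{lem2:traces},
\begin{equation*}
Z_{F_1\times S^2}(q)=\varphi(q)^3\,\psi(q^2)\,Z_{S^2}(q)=Z_{T^3\times\Ber}(q).
\end{equation*}
For $Q>6$, multiply both manifolds by $T^{Q-6}$.
\end{proof}

\begin{example}
The first terms can be checked by hand.
The eigenvalues of $F_1$ are $h(h+1)-b^2$ for integers $|b|\leq h$, each with multiplicity $2h+1$.
The two heat traces above are
\begin{gather*}
(1+6q+13q^2+14q^3+18q^4+\cdots)(1+3q^2+5q^6+\cdots),\\
(1+6q+12q^2+8q^3+6q^4+\cdots)(1+4q^2+3q^4+\cdots).
\end{gather*}
Both begin with $1+6q+16q^2+32q^3+57q^4$.
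\end{example}

\begin{proof}[Proof of Theorem~\ref{thm0:simplyconnected}]
By Lemma~\ref{lem2:traces}, the manifolds
\begin{equation*}
M=\CR\times(S^2)^4\qquad\text{and}\qquad N=(\Ber)^4
\end{equation*}
both have heat trace $\psi(q^2)^4Z_{S^2}(q)^4$.
They are simply connected and homogeneous, of dimensions $11$ and $12$, and $N$ is Riemannian.
The products $M^{k-i}\times N^i$, for $0\leq i\leq k$, have the required properties.
\end{proof}

\begin{remark}
The phenomenon is not confined to homogeneous spaces or to direct products.
Let $M$ and $N$ be any of our isospectral pairs, with Hausdorff dimension $Q$.
Let $(Y,g_Y)$ be a closed connected Riemannian manifold and $w$ a smooth positive function on $Y$.
Endow $Y\times M$ with the distribution $TY\oplus\DD$ and the inner product $g_Y+w^2g_M$.

The Popp measure is built from the inner product on $TY\oplus\DD$ and the one that the bracket induces on $TM/\DD$.
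Multiplying $g_M$ by $w^2$ multiplies the latter by $w^4$.
Hence the Popp measure is $w^Q$ times the product measure, and the sub-Laplacian is
\begin{equation*}
-w^{-Q}\operatorname{div}_Y\big(w^Q\operatorname{grad}_Y\big)+w^{-2}\Delta_M.
\end{equation*}
The same formula holds with $N$ in place of $M$.
Separation of variables shows that the two warped products are isospectral for every $w$.
\end{remark}

\subsection{The range of dimensions}
The corank of $F_m$ is the hexagonal number $H(m)=m(2m-1)$, and its rank is $2m$.
We need to reach a prescribed corank with a product of frame bundles of small total rank.

\begin{lemma}\label{lem3:hexagonal}
Every integer $c\geq0$ can be written as $c=\sum_iH(m_i)$, with positive integers $m_i$ satisfying
\begin{equation*}
2\sum_im_i\leq\sqrt{2c}+11\,c^{1/4}.
\end{equation*}
\end{lemma}

\begin{proof}
For $c=0$ we take the empty sum.
For $c\geq1$, let $m_0$ be the largest integer with $H(m_0)\leq c$.
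Since $H(m)\geq m^2$ and $2H(m)\geq(2m-1)^2$ for $m\geq1$, we have
\begin{equation*}
m_0\leq\sqrt c,\qquad 2m_0\leq\sqrt{2c}+1.
\end{equation*}
The remainder $c'=c-H(m_0)$ is at most $H(m_0+1)-H(m_0)-1=4m_0$.

By Cauchy's polygonal number theorem (see \cite{Nathanson}), every non-negative integer is a sum of at most six hexagonal numbers.
Write $c'=H(m_1)+\dots+H(m_e)$ with $e\leq6$.
The Cauchy-Schwarz inequality gives
\begin{equation*}
m_1+\dots+m_e\leq\sqrt{6c'}\leq\sqrt{24m_0}<5c^{1/4}.
\end{equation*}
Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0:range}]
Set
\begin{equation*}
b=\Big\lfloor\tfrac12\big(Q-\sqrt Q\big)-8Q^{1/4}\Big\rfloor,\qquad
r=\lfloor\log_2Q\rfloor,\qquad
d=Q-b-2r.
\end{equation*}
The integers $n$ in the statement are the numbers $Q-c$ with $1\leq c\leq b$, so we may assume that $b\geq1$.
Note that $b\leq Q/2<2^r$.
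Applying $\ln y\leq y/e$ to $y=Q^{1/4}$, we also find that $2r\leq5Q^{1/4}$.

Fix an integer $c$ with $0\leq c\leq b$, and choose the $m_i$ as in Lemma~\ref{lem3:hexagonal}.
Since $2c\leq Q$, we have
\begin{equation*}
d-c\geq Q-2b-2r\geq\sqrt Q+11Q^{1/4}\geq2\sum_im_i.
\end{equation*}
Thus $k=d-c-2\sum_im_i$ is non-negative, and we can define
\begin{equation*}
M_c=\Big(\prod_iF_{m_i}\Big)\times T^k\times N_{b-c,\,r}.
\end{equation*}

By \eqref{eq1:dimensions} and \eqref{eq1:product}, the first factor has dimension $c+2\sum_im_i=d-k$ and heat trace $\varphi(q)^{d-k}\psi(q^2)^c$.
Proposition~\ref{prop2:realization} now gives
\begin{equation*}
\dim M_c=d+(b-c)+2r=Q-c
\end{equation*}
and
\begin{equation*}
Z_{M_c}(q)=\varphi(q)^d\,\psi(q^2)^b\,\prod_{i=0}^{r-1}Z_{S^2}\big(q^{2^i}\big).
\end{equation*}
The last expression does not depend on $c$, so $M_0,\dots,M_b$ are mutually isospectral.
They are all homogeneous.
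The manifold $N=M_0$ is Riemannian of dimension $Q$, and $M_c$ has step two for $c\geq1$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm0:Metivier} and \eqref{eq0:trivialbound}, no step-two manifold of dimension less than $\frac12(Q+\sqrt Q)$ is isospectral to $N$.
The extremal dimension itself is not spectrally determined either.
Indeed, if $4$ divides $m$, then \eqref{eq1:product} and Lemma~\ref{lem2:traces} show that $F_m$ is isospectral to
\begin{equation*}
T^{m(2m+1)}\times(\CR)^{m(2m-1)/4}.
\end{equation*}
For $m=4$, the two dimensions are $36$ and $57$.
\end{remark}

\end{document}
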